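\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}

\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Al}{\mathscr{A}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\iota}
\newcommand{\la}{\lambda}
\newcommand{\con}[1]{\overline{#1}}
\newcommand{\Zut}{\mathcal{Z}^1_t(\Al_\K)}
\newcommand{\Bh}{\mathfrak{B}(\mathcal{H}_o)}
\newcommand{\defi}{\equiv}

\theoremstyle{plain}
\newtheorem{df}{Definition}[section]
\newtheorem{teo}[df]{Theorem}
\newtheorem{prop}[df]{Proposition}
\newtheorem{lemma}[df]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[df]{Remark}

\title{Charge transporters and superselection sectors\\
in globally hyperbolic spacetimes: a short proof}
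\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ruzzi's theorem on sharply localized sectors. The
theorem concerns an irreducible net with punctured Haag duality and the Borchers
property, over any globally hyperbolic spacetime of dimension $\geq 3$. It states
that the path-independent 1-cocycles form a symmetric tensor
$\mathrm{C}^*$-category with left inverses, in which the objects with finite
statistics have conjugates. We treat a cocycle as a function of two diamonds, and
write the tensor product, the symmetry and the inverse of a simple object as
products of three, four and two charge transporters. The categorical identities
then follow by cancellation. The proof needs neither the homotopy theory of
posets nor a preliminary theory of sectors on punctured spacetimes.
\end{abstract}

\tableofcontents

\section{Introduction}

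This paper deals with the charge structure of sharply localized superselection
sectors on a curved spacetime. In Minkowski space, Doplicher, Haag and Roberts
showed that such sectors can be composed, that they have a permutation statistics,
and that a sector with finite statistics has a conjugate \cite{DHR1,DHR2}. Roberts
recast their analysis in terms of charge transporters, which are 1-cocycles of the
poset indexing the net of local observables \cite{Rob1}.

On a general globally hyperbolic spacetime this poset is not directed. It is then
not even evident that the product of two path-independent cocycles is
path-independent. After partial results in \cite{GLRV,Rob2}, the whole charge
structure was established by Ruzzi \cite{Ruz}, with no restriction on the topology.
His proof has four stages. He develops a homotopy theory of posets and compares it
with that of the spacetime. He attaches to each point $x$ the stalk of a presheaf
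of $\mathrm{C}^*$-algebras, and lets cocycles act on it by endomorphisms. He
carries out the DHR-analysis on the causal complement of each $x$. Finally, he
glues the resulting tensor products, symmetries and conjugates.

As far as we know, this is still the proof on which the general case rests. The
theorem is quoted in \cite{BR1}, and its extension to path-dependent cocycles in
\cite{BR2} again passes through causal punctures and stalks. The analysis of
\cite{CRV1} works directly on the poset, but for simply connected spacetimes with
noncompact Cauchy surfaces; its sequel \cite{CRV2} studies covariance on spacetimes
with arbitrary topology. The operadic approach of \cite{BCS} assumes a filtered
index category.

Our aim is to prove the full theorem (Theorem \ref{main}) directly. A
path-independent cocycle is a function $z(a,b)$ of two arbitrary diamonds,
satisfying $z(a,b)z(b,c)=z(a,c)$. In this notation the charge structure is given by
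\[
\begin{array}{rcll}
(z\otimes w)(a,b)&=&z(a,c)\,w(a,b)\,z(c,b), & c\perp a,b,\\[3pt]
\eps(z,w)_a&=&w(a,c)\,z(a,b)\,w(c,a)\,z(b,a),\quad & c\perp a,b,\ \ a\perp b,\\[3pt]
\con{z}(a,b)&=&z(c,a)\,z(b,c), & c\perp a,b,\ \ z \mbox{ simple}.
\end{array}
\]
Two observations make these formulas sufficient. \textit{First}, punctured Haag
duality implies that such a product is correctly localized as soon as it does not
depend on the auxiliary diamond $c$. \textit{Secondly}, for fixed $c$ the first and
third expressions have the form $V_aV_b^*$, so they are path-independent on the
causal complement of $c$. That complement carries the whole fundamental group of
the spacetime, so they are path-independent everywhere. Each structure is therefore
defined once, globally, and checked by multiplying a few unitaries.

The operators themselves are the usual ones (Remark \ref{same}); what we contribute
is the argument. Several of its ingredients are known, and we reprove them.
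Proposition \ref{geo}c and Lemma \ref{loc}a go back to
\cite[Lemmas 2.2 and 3A.5]{GLRV}. The basic properties of diamonds are in
\cite{Ruz}, and the deformation of paths into the causal complement of a diamond is
in \cite{BR2}. Lemma \ref{arrows} and the construction of left inverses follow
\cite{Rob2,Ruz}. Conjugates of simple cocycles are also constructed in
\cite{BR2,CRV1}. The expression of statistics through the commutation relations of
transporters parallels the hopping-operator formula of Levin and Wen \cite{LW}.

Section \ref{B} derives the geometry from a single retraction. Section \ref{N}
proves the two observations, and Section \ref{S} the theorem. The reduction of
conjugation to simple objects is classical and purely categorical \cite{DHR1,DHR2}.
It is quoted in \cite{Ruz}; to keep the paper self-contained we prove it in
Appendix \ref{X}, where the categorical terms are also defined.

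\section{Diamonds of a globally hyperbolic spacetime}
\label{B}

\subsection{Preliminaries on spacetime geometry}

Throughout, $\M$ is a connected globally hyperbolic spacetime of dimension $\geq3$.
The symbols $\I^\pm$, $\J^\pm$ and $\D$ have their usual meaning,
$\J\defi\J^+\cup\J^-$, and $S\perp S_1$ means $S\cap\J(S_1)=\emptyset$. We use the
following standard facts.

\smallskip\noindent
\textbf{1.} The sets $\I^\pm(x)$ are open, and $\perp$ is an open relation on
points. One has $\J(cl(S))\subseteq cl(\J(S))$, with equality if $S$ is relatively
compact. A smooth spacelike Cauchy surface $\C$ is acausal, and $\D(G)$ is open in
$\M$ whenever $G$ is open in $\C$ \cite[Chapter 14]{One}.

\smallskip\noindent
\textbf{2.} Every point lies on a spacelike Cauchy surface. Given any such surface
$\C$, one can identify $\M$ with $\R\times\C$ so that $\C=\{0\}\times\C$, the
vertical lines $\tau\mapsto(\tau,\xi)$ are future-directed timelike, and $\tau$
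increases strictly along future-directed causal curves \cite{BS1},
\cite[Theorem 1.2]{BS2}.

\smallskip
In these coordinates we truncate the time, as is done for Cauchy surfaces in
\cite[Section 3]{BS2}:
\[
\kappa_h(\tau,\xi)\defi\big(\max\{-h,\min\{\tau,h\}\},\,\xi\big),
\qquad 0\leq h\leq\infty .
\]

\begin{lemma}
\label{clamp}
If $x\perp x_1$, then $\kappa_h(x)\perp\kappa_h(x_1)$. In particular, for any
$S\subseteq\C$, the homotopy $\kappa$ is a deformation retraction of
$\M\setminus\J(S)$ onto $\C\setminus S$.
\end{lemma}
\begin{proof}
Suppose that $\kappa_h(x_1)\in\J^+(\kappa_h(x))$. If the two images coincide, $x$
and $x_1$ lie on one vertical line and are causally related. Otherwise
$-h\leq\tau(\kappa_h(x))<\tau(\kappa_h(x_1))\leq h$. Then $x$ has not been moved to
the past, nor $x_1$ to the future, so $x_1\in\J^+(x)$. This proves the first
assertion. The second follows because $\kappa_h$ fixes the acausal set $\C$
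pointwise.
\end{proof}

\subsection{The set of diamonds}

\begin{df}
A \textbf{diamond} is a set $o=\D(G)$, where $G$ is the image, in a chart of a
spacelike Cauchy surface $\C$, of an open ball whose closure lies in the coordinate
domain. The set of diamonds is denoted by $\K$.
\end{df}

The letters $a,b,c,e,o$ will stand for diamonds. An endless causal curve meets $\C$
exactly once, so $o=\M\setminus\J(\C\setminus G)$ and $\J(o)=\J(G)$. By
\textbf{1.}, the \textit{causal complement} of $o$ is the open set
\[
o^\perp\defi\M\setminus cl(\J(o))=\M\setminus\J(cl(o))=\M\setminus\J(cl(G)).
\]
Thus $c\perp o$ if, and only if, $c\subseteq o^\perp$. For $x\in\M$ we put
\[
\K_x\defi\{o\in\K \ | \ cl(o)\perp x\}=\{o\in\K \ | \ x\in o^\perp\}.
\]

\begin{prop}
\label{geo}
The following assertions hold.\\
(a) Diamonds are connected and form a basis for the topology of $\M$. Any nonempty
open set contains two causally disjoint diamonds.\\
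(b) $o^\perp$ is nonempty and connected, and $\pi_1(o^\perp)\to\pi_1(\M)$ is onto.\\
(c) The set $\{(x,x_1)\in o^\perp\times o^\perp \ | \ x\perp x_1\}$ is connected.
\end{prop}
\begin{proof}
(a) By Lemma \ref{clamp}, $o$ retracts onto the ball $G$. Given $\xi\in\C$ and
$\delta>0$, choose $\xi_1\ne\xi$ in $\C\cap\I^-(\delta,\xi)\cap\I^+(-\delta,\xi)$.
Any small enough ball $G\ni\xi$ satisfies $\xi_1\notin G$ and
$\{\pm\delta\}\times G\subseteq\I^\pm(\xi_1)$, whence
$\D(G)\subseteq(-\delta,\delta)\times G$. So $\K$ is a basis. A nonempty open set
contains two points of a spacelike Cauchy surface, and these have causally disjoint
neighborhoods.

(b) By Lemma \ref{clamp} we may replace $\M$ and $o^\perp$ by $\C$ and
$\C\setminus cl(G)$. The connected manifold $\C$ is the union of
$\C\setminus cl(G)$ and a slightly larger ball. These two open sets meet in a
spherical shell, which is connected because $\dim\C\geq2$. Hence
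$\C\setminus cl(G)$ is connected, and van Kampen's theorem gives the surjectivity.

(c) By Lemma \ref{clamp}, $\kappa\times\kappa$ deforms this set, within itself, to
the set of pairs of distinct points of $\C\setminus cl(G)$. The latter is
connected, since $\C\setminus cl(G)$ is a connected manifold of dimension $\geq2$.
\end{proof}

We apply connectedness in the following form.

\begin{lemma}
\label{const}
Let $f$ be a function on a basis of nonempty open sets of a connected space. If
$f(O)=f(O_1)$ whenever $O\subseteq O_1$, then $f$ is constant.
\end{lemma}
\begin{proof}
Setting $f(x)\defi f(O)$ for $O\ni x$ gives a well defined, locally constant
function on the space.
\end{proof}

\section{Net-cohomology}
\label{N}

\subsection{Preliminaries: the net and its 1-cocycles}
\label{Na}

\textbf{The net - } We adopt the hypotheses of \cite[Section 4]{Ruz}. The net
$\Al_\K$ assigns to each diamond a von Neumann algebra $\A(o)\subseteq\Bh$, with
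$\A(a)\subseteq\A(o)$ if $a\subseteq o$, and $\A(a)\subseteq\A(o)'$ if $a\perp o$.
It has three further properties.
\begin{itemize}
\item \textit{Irreducibility}: only the scalars commute with all the $\A(o)$.
\item \textit{Punctured Haag duality}: for any $x\in\M$ and $o\in\K_x$,
\[
\A(o)=\bigcap\{\A(e)' \ | \ e\in\K_x,\ e\perp o\}.
\]
\item The \textit{Borchers property}: any diamond $o$ contains a diamond $o_1$ such
that each nonzero projection of $\A(o_1)$ is the range projection of an isometry of
$\A(o)$.
\end{itemize}

\noindent\textbf{The category of 1-cocycles - } A 1-simplex of $\K$ is a triple
$(a,b;o)$ with $a,b\subseteq o$. The 1-cocycles which are \textit{trivial in}
$\Bh$, or \textit{path-independent}, are the maps
$(a,b;o)\mapsto V_aV_b^*\in\A(o)$, where the $V_a$ are unitaries of $\Bh$. If $V$
and $W$ define the same cocycle, then $W_a^*V_a$ is constant by Lemma \ref{const}.
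So the cocycle determines $z(a,b)\defi V_aV_b^*$ for \textit{all} pairs of
diamonds. The objects of the category $\Zut$ are therefore the unitary-valued
functions $z$ on $\K\times\K$ such that
\begin{equation}
\label{obj}
z(a,b)\,z(b,c)=z(a,c),\qquad z(a,b)\in\A(o)\ \mbox{ if }\ a,b\subseteq o .
\end{equation}
Note that $z(a,a)=1$ and $z(a,b)^*=z(b,a)$. An arrow $t\in(z,w)$ is a field
$t_a\in\A(a)$ with
\begin{equation}
\label{arr}
t_a\,z(a,b)=w(a,b)\,t_b .
\end{equation}
It is enough to require (\ref{arr}) for $b\subseteq a$: it then holds for all
pairs, by Lemma \ref{const} applied to $a\mapsto w(b,a)t_az(a,b)$. In particular,
an object is determined by its values on nested pairs, and an arrow by any one of
its components. With componentwise operations and the norm $\|t_a\|$, $\Zut$ is a
$\mathrm{C}^*$-category. The object $\io(a,b)\defi1$ is irreducible, because an
element of $(\io,\io)$ lies in every local algebra and hence commutes with every
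local algebra.

\begin{lemma}
\label{sums}
$\Zut$ has subobjects. It has direct sums if no $\A(a)$ reduces to the scalars, and
this condition holds as soon as some object is reducible.
\end{lemma}
\begin{proof}
For each $a$ take $a_1\subseteq a$ as in the Borchers property. Given a nonzero
projection $p\in(z,z)$, take an isometry of $\A(a)$ with range projection
$p_{a_1}$, and multiply it on the left by $z(a,a_1)$. This gives an isometry
$v_a\in\A(a)$ with $v_av_a^*=p_a$, and $v_a^*z(a,b)v_b$ is the required subobject.
If each $\A(a_1)$ has a nontrivial projection, there are isometries
$j_a,k_a\in\A(a)$ with complementary ranges, and $j_az(a,b)j_b^*+k_aw(a,b)k_b^*$ is
a direct sum of $z$ and $w$. Finally, $(z,z)$ embeds in every $\A(a)$.
\end{proof}

The condition is also necessary for direct sums, since $\io\oplus\io$ is reducible.
We shall not need to assume it.

\subsection{Localization and extension}

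For any two diamonds define the von Neumann algebra
\[
\N(a,b)\defi\{T\in\Bh \ | \ T\in\A(e)'\mbox{ for all } e\perp a,b\}.
\]
It contains $\A(a)$ and $\A(b)$, and it increases with $a$ and $b$.

\begin{lemma}
\label{loc}
(a) $z(a,b)\in\N(a,b)$ for any object $z$.\\
(b) Let $o\in\K_x$. If $T\in\N(o,c)$ for arbitrarily small diamonds $c\ni x$, then
$T\in\A(o)$.
\end{lemma}
\begin{proof}
(a) Fix $e\perp b$ and $A\in\A(e)$. For $a\perp e$, the operator $z(b,a)Az(a,b)$ is
unchanged when $a$ is shrunk to $a_1$, because $z(a,a_1)\in\A(a)$ commutes with
$A$. Since $e^\perp$ is connected, it equals its value at $a=b$, which is $A$.

(b) If $e\in\K_x$ and $e\perp o$, then $e\perp c$ for all small $c\ni x$, so
$T\in\A(e)'$. Now apply punctured Haag duality.
\end{proof}

The next lemma produces both the tensor product and the inverse of a simple object.
It is the only place where the fundamental group is used.

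\begin{lemma}
\label{objects}
Let unitaries $V^c_a$ be given for all $a\perp c$. Assume that, for $a\subseteq o$,
the operator $V^c_o(V^c_a)^*$ belongs to $\A(o)$ and does not depend on $c\perp o$.
Then there is a unique object $u$ such that
\[
u(a,b)=V^c_a(V^c_b)^*\qquad\mbox{whenever } a,b\perp c .
\]
\end{lemma}
\begin{proof}
For $a\subseteq o$ denote the operator in the hypothesis by $u(o,a)$. Then
$u(o,a)u(a,b)=u(o,b)$ for $b\subseteq a\subseteq o$. Hence
\[
g_{oo_1}(x)\defi u(o,a)\,u(o_1,a)^*,\qquad x\in a\subseteq o\cap o_1,
\]
is independent of $a$, is locally constant in $x$, and satisfies
$g_{oo_1}g_{o_1o_2}=g_{oo_2}$. These are the transition functions of a principal
covering of $\M$, whose group is the unitary group of $\mathcal{H}_o$ with the
discrete topology. Since diamonds are connected, a section over an open set $X$ is
a family of unitaries $W_a$, $a\subseteq X$, with $W_o=u(o,a)W_a$ for
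$a\subseteq o$.

Now $V^c$ is a section over $c^\perp$. By Proposition \ref{geo}b the monodromy of
the covering is trivial, so there is a section $W$ over $\M$. Then
$u(a,b)\defi W_aW_b^*$ extends $u$ to all pairs. It is an object, because
$u(a,b)=u(o,a)^*u(o,b)\in\A(o)$ for $a,b\subseteq o$. For each $c$, the operator
$W_a^*V_a^c$ is independent of $a\perp c$ by Lemma \ref{const}, which gives the
stated formula. Uniqueness holds because the values on nested pairs are prescribed.
\end{proof}

Left inverses require a similar statement for arrows.

\begin{lemma}
\label{arrows}
Let $z,w$ be objects and $x_0\in\M$. Any family $t_a\in\A(a)$, $a\in\K_{x_0}$,
satisfying (\ref{arr}) for $a,b\in\K_{x_0}$ extends uniquely to an arrow of $(z,w)$.
\end{lemma}
\begin{proof}
Fix $b\in\K_{x_0}$ and put $t_a\defi w(a,b)t_bz(b,a)$ for all $a$. Then (\ref{arr})
holds, and only localization is in question. Call $x$ \textit{good} if
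$t_a\in\A(a)$ for all $a\in\K_x$; thus $x_0$ is good.

Let $x$ be good and $x_1\perp x$. All small $c\ni x_1$ belong to $\K_x$, so
$t_a=w(a,c)t_cz(c,a)\in\N(a,c)$ for every $a$. By Lemma \ref{loc}b, $x_1$ is good.
So two causally disjoint points are either both good or both not good. Any point
has a neighborhood causally disjoint from some other point, so goodness is locally
constant. Hence every point is good, and every diamond belongs to some $\K_x$.
\end{proof}

\section{Superselection sectors}
\label{S}

We now construct the charge structure of $\Zut$. The computations use (\ref{obj}),
(\ref{arr}) and the commutation rule of Lemma \ref{loc}a: $z(a,b)$ commutes with
$\A(e)$ whenever $e\perp a,b$.

\subsection{Tensor structure}

Given an object $z$, put
\[
\rho^z_o(A)\defi z(o,c)\,A\,z(c,o),\qquad A\in\A(o),\ \ c\perp o .
\]
This operator is independent of $c$, since $z(c,c_1)$ commutes with $A$ for
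$c,c_1\perp o$. It thus lies in $\N(o,c)$ for all $c\perp o$, and so in $\A(o)$ by
Lemma \ref{loc}b. Hence $\rho^z_o$ is an endomorphism of $\A(o)$.

Given a second object $w$, let $V_a^c\defi z(a,c)w(a,c)$. For $a\subseteq o\perp c$
we have $V^c_o(V^c_a)^*=\rho^z_o(w(o,a))\,z(o,a)$. So Lemma \ref{objects} defines
an object $z\otimes w$ with
\begin{equation}
\label{ten}
(z\otimes w)(a,b)=z(a,c)\,w(a,b)\,z(c,b),\qquad a,b\perp c .
\end{equation}
For $t\in(z,z_1)$ and $s\in(w,w_1)$ we define the element of $\A(a)$
\begin{equation}
\label{tenarr}
(t\otimes s)_a\defi t_a\,\rho^z_a(s_a)=z_1(a,c)\,t_c\,s_a\,z(c,a),\qquad a\perp c .
\end{equation}

\begin{prop}
\label{tensor}
$\Zut$ is a tensor $\mathrm{C}^*$-category with product $\otimes$ and unit $\io$.
\end{prop}
\begin{proof}
For $b\subseteq a\perp c$ we have $t_cs_aw(a,b)=w_1(a,b)t_cs_b$. Multiplying by
$z_1(a,c)$ on the left and by $z(c,b)$ on the right shows that $t\otimes s$ is an
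arrow from $z\otimes w$ to $z_1\otimes w_1$. Since $\A(c)$ and $\A(a)$ commute,
(\ref{tenarr}) shows that $\otimes$ is bilinear and preserves composition,
identities and adjoints. Clearly $\io$ is a unit.

Let $o,c,c_1$ be mutually causally disjoint. In
$(z\otimes w)(o,c_1)=z(o,c)w(o,c_1)z(c,c_1)$ the last factor commutes with $\A(o)$,
so $\rho_o^{z\otimes w}=\rho^z_o\rho^w_o$. Hence, for $a\subseteq o$, both
bracketings of $(z\otimes w\otimes y)(o,a)$ equal
\[
\rho^z_o\rho^w_o(y(o,a))\;\rho^z_o(w(o,a))\;z(o,a),
\]
and both bracketings of $(t\otimes s\otimes r)_a$ equal
$t_a\,\rho^z_a(s_a)\,\rho^z_a\rho^w_a(r_a)$.
\end{proof}

\subsection{Symmetry and statistics}

\begin{prop}
\label{symmetry}
A symmetry of $\Zut$ is defined by
\begin{equation}
\label{sym}
\eps(z,w)_a\defi w(a,c)\,z(a,b)\,w(c,a)\,z(b,a),
\end{equation}
where $b,c$ are any diamonds such that $a,b,c$ are mutually causally disjoint.
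\end{prop}
\begin{proof}
The product of the last three factors is unchanged when $b$ is shrunk, because
$\A(b)$ commutes with $w(c,a)$. Likewise, the product of the first three is
unchanged when $c$ is shrunk. The admissible sets $b\times c$ form a basis of the
connected space of Proposition \ref{geo}c, so (\ref{sym}) is independent of
$(b,c)$. We may take $b,c$ inside any $e\perp a$. Hence $\eps(z,w)_a\in\N(a,e)$ for
all such $e$, and $\eps(z,w)_a\in\A(a)$. Exchanging $b$ and $c$ gives
$\eps(w,z)_a=\eps(z,w)_a^*=\eps(z,w)_a^{-1}$.

Next, write $\eps(z,w)_a=Q_aP_a^*$, where
\[
P_a\defi z(a,b)\,w(a,c),\qquad Q_a\defi w(a,c)\,z(a,b).
\]
For $a\subseteq o$, use for both diamonds a pair $b,c$ admissible for $o$. By
(\ref{ten}), $(z\otimes w)(o,a)=P_oP_a^*$ and $(w\otimes z)(o,a)=Q_oQ_a^*$. Thus
$\eps(z,w)\in(z\otimes w,w\otimes z)$. Let $t\in(z,z_1)$, $s\in(w,w_1)$, and let
$P^1,Q^1$ be formed from $z_1,w_1$. By (\ref{tenarr}),
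\[
(t\otimes s)_a\,P_a=P^1_a\,t_bs_c,\qquad (s\otimes t)_a\,Q_a=Q^1_a\,t_bs_c ,
\]
which proves naturality.

Finally, let $a,b,e$ be mutually causally disjoint, and take $c\perp c_1$ inside
$e$. In $(w\otimes y)(a,c_1)=w(a,c)y(a,c_1)w(c,c_1)$ the last factor lies in
$\A(e)$, so it commutes with $z(a,b)$. Therefore
\begin{align*}
\eps(z,w\otimes y)_a
&=w(a,c)\cdot y(a,c_1)z(a,b)y(c_1,a)\cdot w(c,a)z(b,a)\\
&=w(a,c)\cdot\eps(z,y)_a\,z(a,b)\cdot w(c,a)z(b,a)\\
&=\rho^w_a(\eps(z,y)_a)\,\eps(z,w)_a .
\end{align*}
This is the component at $a$ of $(1_w\otimes\eps(z,y))(\eps(z,w)\otimes1_y)$.
\end{proof}

\begin{oss}
\label{same}
These are the tensor product and the symmetry of \cite{Ruz}, so finite statistics
has the same meaning here as there. Indeed, on any finite set of local operators
the stalk endomorphism $y^z_x(b)$ of that paper is conjugation by $z(b,c)$, with
$c$ close to $x$. Its product $z(a,b)\,y^z_x(b)(w(a,b))$ is then (\ref{ten}), and
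its product of arrows is (\ref{tenarr}). Its symmetry, computed with one of the two
defining paths degenerate, is $y^w_x(a)(z(a,b))\,z(b,a)$, which is (\ref{sym}).
\end{oss}

\begin{prop}
\label{left}
Every object $z$ has a left inverse.
\end{prop}
\begin{proof}
Fix a point $x$, a decreasing neighborhood basis of diamonds $c_n\ni x$, and a free
ultrafilter on $\mathbb{N}$. For $r\in(z\otimes w,z\otimes w_1)$ define
\[
\phi_{w,w_1}(r)_a\defi\lim_n\ z(c_n,a)\,r_a\,z(a,c_n),\qquad a\in\K_x,
\]
as a weak limit along the ultrafilter. The limit lies in every $\N(a,c_n)$, hence
in $\A(a)$. For $a,b\in\K_x$ and large $n$ we have $c_n\perp a,b$. By (\ref{ten}),
the intertwining relation for $r$ then reads
\[
z(c_n,a)\,r_a\,z(a,c_n)\cdot w(a,b)=w_1(a,b)\cdot z(c_n,b)\,r_b\,z(b,c_n).
\]
Passing to the limit and applying Lemma \ref{arrows}, we obtain an arrow
$\phi_{w,w_1}(r)\in(w,w_1)$.

The axioms can be checked on a single component $a\in\K_x$. Linearity, positivity
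and normalization are evident. The two identities (\ref{li}) follow from
$(1_z\otimes t)_a=z(a,c_n)t_az(c_n,a)$, valid for large $n$, and from
$(r\otimes1_y)_a=r_a$.
\end{proof}

\subsection{Conjugation}

An object $z$ is \textit{simple} if $\eps(z,z)=\chi\cdot1_{z\otimes z}$ with
$\chi=\pm1$.

\begin{prop}
\label{simple}
If $z$ is simple, there is an object $\con{z}$ such that
$\con{z}(a,b)=z(c,a)z(b,c)$ for $a,b\perp c$. It satisfies $z\otimes\con{z}=\io$.
\end{prop}
\begin{proof}
Let $a,b,c$ be mutually causally disjoint. By (\ref{sym}), $\eps(z,z)_c=\chi$ means
that $z(c,a)z(c,b)=\chi\,z(c,b)z(c,a)$. Multiplying by $z(b,c)$ on the left and on
the right, we get
\[
z(c,a)\,z(b,c)=\chi\,z(b,a).
\]
Now let $a\subseteq o$. Fix $c\perp o$ such that $o^\perp\cap c^\perp$ contains a
point $x$, and put $T\defi z(c,o)z(a,c)$. For any $b\perp o,c$, the last identity,
used twice, gives
\[
T=z(c,o)z(b,c)\cdot z(c,b)z(a,c)=z(b,o)\,z(a,b)\in\N(o,b).
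\]
Letting $b$ shrink to $x$, we find $T\in\A(o)$ by Lemma \ref{loc}b. Moreover
$\rho^z_o(T)=z(o,c)Tz(c,o)=z(a,o)$. Since $\rho^z_o$ can be computed with any
$c_1\perp o$, it follows that
\[
T=z(c_1,o)\,z(a,o)\,z(o,c_1)=z(c_1,o)\,z(a,c_1)\qquad\mbox{for all }c_1\perp o .
\]
So Lemma \ref{objects} applies to $V^c_a\defi z(c,a)$ and yields $\con{z}$. By
(\ref{ten}),
$(z\otimes\con{z})(o,a)=z(o,c)\cdot z(c,o)z(a,c)\cdot z(c,a)=1$ for all
$a\subseteq o$.
\end{proof}

We can now prove Ruzzi's theorem.

\begin{teo}
\label{main}
Let $\M$ be a globally hyperbolic spacetime of dimension $\geq3$, and let $\Al_\K$
be an irreducible net satisfying punctured Haag duality and the Borchers property.
Then $\Zut$ is a symmetric tensor $\mathrm{C}^*$-category with irreducible unit,
every object has a left inverse, and every object with finite statistics has a
conjugate.
\end{teo}
\begin{proof}
After Propositions \ref{tensor}, \ref{symmetry} and \ref{left}, only the last
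assertion remains. Let $z$ have finite statistics. By Lemma \ref{sums} and
Proposition \ref{simple} we may apply Proposition \ref{red}. So either $z$ has a
conjugate, or it is a direct sum of two objects $y_1,y_2$ which have conjugates. In
the second case $z$ is reducible, so $\con{y}_1\oplus\con{y}_2$ exists by Lemma
\ref{sums}, and it is a conjugate of $z$.
\end{proof}

\section{Concluding remarks}

(1) In a symmetric tensor $\mathrm{C}^*$-category with irreducible unit, an object
which has a conjugate has finite statistics \cite[Sections 3 and 4]{LR}. Since $z$
is a conjugate of $\con{z}$, the conjugates of Theorem \ref{main} belong to the
full subcategory $\Zut_{\mathrm f}$ of objects with finite statistics. The usual
values of the statistics parameter also come out of the proof: for irreducible $z$
with finite statistics, (\ref{rec}) with $\mu=1$ and $n=d$ gives
$\phi_{z,z}(\eps(z,z))=\pm d^{-1}1_z$.\\[3pt]
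(2) The dimension of $\M$ matters only in Proposition \ref{geo}. Punctured Haag
duality is used only through Lemma \ref{loc}b, and the Borchers property only
through Lemma \ref{sums}. Compact Cauchy surfaces and nontrivial fundamental groups
need no separate treatment.\\[3pt]
(3) The results of \cite{Ruz} on the fundamental group of a poset and on changes of
the index set are of independent interest, notably for the path-dependent cocycles
of \cite{BR2}. They are neither used nor reproved here.

\appendix
\numberwithin{equation}{section}
\section{Tensor $\mathrm{C}^*$-categories}
\label{X}

Tensor categories are strict, and $y^n$ denotes the $n$-th tensor power of $y$. A
general reference is \cite{LR}.\\[5pt]
\textbf{Symmetry and left inverses - } A \textit{symmetry} is a natural family of
unitaries $\eps(z,w)\in(z\otimes w,w\otimes z)$ such that $\eps(w,z)=\eps(z,w)^*$
and
\[
\eps(z,w\otimes y)=(1_w\otimes\eps(z,y))(\eps(z,w)\otimes1_y).
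\]
This forces $\eps(z,\io)=1_z$. A \textit{left inverse} of $z$ is a family of linear
maps $\phi_{w,w_1}:(z\otimes w,z\otimes w_1)\to(w,w_1)$, positive when $w=w_1$,
with $\phi_{\io,\io}(1_z)=1$ and, omitting indices,
\begin{equation}
\label{li}
\phi\big((1_z\otimes t)\,r\,(1_z\otimes s)\big)=t\,\phi(r)\,s,\qquad
\phi(r\otimes1_y)=\phi(r)\otimes1_y .
\end{equation}
The object $z$ has \textit{finite statistics} if it has a left inverse with
$\phi(\eps(z,z))^2=\la^21_z$ for some $\la>0$.\\[5pt]
\textbf{Conjugation - } An object $\con{z}$ is a \textit{conjugate} of $z$ if there
are $r\in(\io,\con{z}\otimes z)$ and $\con{r}\in(\io,z\otimes\con{z})$ such that
\begin{equation}
\label{conj}
(\con{r}^*\otimes1_z)(1_z\otimes r)=1_z,\qquad
(r^*\otimes1_{\con{z}})(1_{\con{z}}\otimes\con{r})=1_{\con{z}} .
\end{equation}
Conjugates add: if $j_i$ and $k_i$ are the isometries defining $y_1\oplus y_2$ and
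$\con{y}_1\oplus\con{y}_2$, then $\sum_i(k_i\otimes j_i)r_i$ and
$\sum_i(j_i\otimes k_i)\con{r}_i$ solve (\ref{conj}).

The following is a version of the determinant construction of \cite{DHR1,DHR2}; see
\cite{Cou} for an algebraic relative.

\begin{prop}
\label{red}
Consider a symmetric tensor $\mathrm{C}^*$-category with subobjects and irreducible
unit. Assume that for each simple object $u$ there is an object $\con{u}$ with
$u\otimes\con{u}=\io$. Then any object $z$ with finite statistics is a direct sum
of at most two objects which have conjugates.
\end{prop}
\begin{proof}
Take $\phi$ and $\la$ as in the definition of finite statistics. The arrow
$\phi(\eps(z,z))$ is selfadjoint, with spectrum in $\{\pm\la\}$. Let $j\in(y,z)$ be
an isometry onto the spectral projection of an eigenvalue $\chi\la$, $\chi=\pm1$.
We show that $y$ has a conjugate.

\textit{Step 1: the top power $u$ of $y$.} The maps
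$\psi(r)\defi\phi((j\otimes1)r(j^*\otimes1))$ are positive and satisfy (\ref{li})
with $y$ in place of $z$. Moreover $\psi(1_y)=\mu$ is a scalar, and
$\psi(\eps(y,y))=j^*\phi(\eps(z,z))j=\chi\la$ by naturality. Let $U$ be the
representation of the symmetric group in $(y^n,y^n)$ which sends the adjacent
transpositions to $-\chi\cdot1\otimes\eps(y,y)\otimes1$. Let the projection $E_n$
be the average of $U$. Separating the permutations which fix $1$ from the others
gives
\begin{equation}
\label{coset}
(n+1)E_{n+1}=(1_y\otimes E_n)\big(1+n\,U(12)\big)(1_y\otimes E_n),
\end{equation}
and therefore
\begin{equation}
\label{rec}
0\leq(n+1)\,\psi(E_{n+1})=(\mu-n\la)E_n .
\end{equation}
So $E_n=0$ for large $n$. Let $d\geq1$ be the largest integer with $E_d\ne0$, and
let $v\in(u,y^d)$ be an isometry with $vv^*=E_d$.

\textit{Step 2: $u$ is simple.} Let $I_0\defi\{1,\ldots,d\}$. For any $d$-element
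set $I\subseteq\{1,\ldots,2d\}$ put $f(I)\defi U(g)(E_d\otimes E_d)$, where $g$ is
any permutation with $g(I_0)=I$. Since $E_{d+1}=0$, the average of $U$ over the
permutations of any $(d+1)$-element set $L$ vanishes. Hence
$\sum_{I\subset L}f(I)=0$. Let $F_k$ be the sum of the $f(I)$ with
$|I\setminus I_0|=k$. Summing over all $L$ with $|L\setminus I_0|=k+1$, we get
\[
(d-k)F_k+(k+1)F_{k+1}=0,\qquad 0\leq k<d ,
\]
so $F_d=(-1)^dF_0$. But $F_0=E_d\otimes E_d$ and $F_d=\pm\eps(y^d,y^d)F_0$. Thus
$\eps(u,u)=\pm1$, and there is $\con{u}$ with $u\otimes\con{u}=\io$.

\textit{Step 3: the first conjugate equation.} By (\ref{coset}) with $n=d$, we have
$(1_y\otimes v^*)U(g)(1_y\otimes v)=-d^{-1}$ for $g=(12)$, and hence for every $g$
which moves $1$. Up to a sign, $\eps(y^d,y)$ is such a $U(g)$. By naturality,
\[
(v^*\otimes1_y)(1_y\otimes v)=\gamma\,\eps(y,u),\qquad\gamma=\pm d^{-1}.
\]
Put $w\defi y^{d-1}\otimes\con{u}$, and define
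\[
\con{r}\defi v\otimes1_{\con{u}}\in(\io,y\otimes w),\qquad
r\defi\gamma^{-1}\big(1_{y^{d-1}}\otimes\eps(y,\con{u})\big)\,\con{r}
\in(\io,w\otimes y).
\]
Then
\[
(\con{r}^*\otimes1_y)(1_y\otimes r)
=\big(1_u\otimes\eps(y,\con{u})\big)\big(\eps(y,u)\otimes1_{\con{u}}\big)
=\eps(y,\io)=1_y .
\]

\textit{Step 4: the second conjugate equation.} We cut $w$ down in the standard
way. Let $p\defi(r^*\otimes1_w)(1_w\otimes\con{r})\in(w,w)$. The adjoint of the
last equation gives $(1_y\otimes p)\con{r}=\con{r}$, whence $p^2=p\ne0$. An
idempotent of a $\mathrm{C}^*$-algebra has a range projection $q$ in that algebra,
with $qp=p$ and $pq=q$. Take an isometry $k\in(\con{y},w)$ with $kk^*=q$, and put
$l\defi k^*p$, so that $kl=p$ and $lk=1_{\con{y}}$. Replace $\con{r}$ by
$(1_y\otimes l)\con{r}$ and $r$ by $(k^*\otimes1_y)r$. The first equation of
(\ref{conj}) still holds, because $(1_y\otimes kl)\con{r}=\con{r}$. The left side
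of the second becomes $lpk=1_{\con{y}}$.
\end{proof}

\end{document}
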